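# Lebesgue differentiation for Gaussian measures on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Gaussian measures on separable Banach spaces for which averages over small balls converge in $L^1$. They are exactly those for which the Gaussian (B)-inequality for centred balls can be reversed up to a constant. When the small ball function grows at most polynomially, the same condition characterizes the density theorem in measure. For Wiener measure with the supremum norm, there are compact sets of measure arbitrarily close to one with density zero almost everywhere.

## 1. Introduction

Let $\mu$ be a centred Gaussian measure on a separable real Banach space $E\ne\{0\}$ with closed unit ball $B$. We assume, without loss of generality, that $\mu$ has full support. Put
$$A_rf(x)=\frac1{\mu(x+rB)}\int_{x+rB}f\,d\mu,\qquad \varphi(r)=-\log\mu(rB).$$
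The differentiation problem asks when $A_rf\to f$ as $r\to0$. For indicator functions this is the Lebesgue density theorem.

### Previous results

Suppose that $E$ is a Hilbert space, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the covariance eigenvalues.

- Preiss [P] constructed a Gaussian measure for which the density theorem fails. Preiss, Riss and Tišer [PRT] made the failure uniform in the centre.
- Preiss and Tišer [PT] proved convergence in measure when $\lambda_{k+1}\le q\lambda_k$ with $q<1$.
- Tišer [Ti] proved a.e. convergence for $f\in L^p$, $p>1$, when $\lambda_{k+1}\le k^{-\beta}\lambda_k$ with $\beta>5/2$.
- The best result is that of Wang, Yu, Zhang, Zhang and Zhao [W, Theorems D and E]. They show that $L^p$ convergence ($1\le p<\infty$) and the a.e. density theorem are each equivalent to $\sup_t\#\{k:t<\lambda_k\le2t\}<\infty$.

These results concern Hilbert norms, for which the norm and the covariance can be diagonalized together. To my knowledge, no criterion was known for general norms, and the case of Wiener measure with the supremum norm was undecided.

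### New results

Let $H$ be the Cameron–Martin space. For a finite-dimensional subspace $F\subset H$ and a symmetric convex set $K$, put
$$v_F(K)=(2\pi)^{-\dim F/2}\operatorname{vol}_F(K\cap F),\qquad v(K)=\inf_Fv_F(K).$$
Volume refers to the inner product of $H$, and $v_{\{0\}}=1$.

**Theorem 1.** For every $E$ and $\mu$ as above, the following are equivalent.

- (a) $A_rf\to f$ in $L^1(\mu)$ as $r\to0$, for every $f\in L^1(\mu)$.
- (b) $\sup_{r>0}\|A_r\|_{L^1\to L^1}<\infty$.
- (c) There is $C$ such that $\mu(rB)^2\le C\,\mu(2rB)\,\mu(\tfrac r2B)$ for all $r>0$.
- (d) There is $C$ such that $v(rB)\le C\mu(rB)$ for all $r>0$.

They imply that $A_rf\to f$ in $L^p$ for all $f\in L^p$, $1\le p<\infty$.

The inequalities opposite to (c) and (d) always hold with constant $1$. For (c) this is the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [CFM]. Summing second differences shows that (c) forces $\varphi(r)=O(\log^2(1/r))$.

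**Theorem 2.** Suppose that $\varphi(r)=O(r^{-a})$ as $r\to0$ for some $a<\infty$, and that (c) fails. Then there are radii $r_j\to0$ and compact sets $M$, of measure arbitrarily close to $1$, such that $A_{r_j}1_M\to0$ almost everywhere.

So under this growth condition, (a)–(d) are also equivalent to the density theorem in measure, and to $L^p$ convergence for any one $p\in[1,\infty)$.

**Theorem 3.** Suppose that $\varphi(r)\asymp r^{-\alpha}\log^\beta(1/r)$ as $r\to0$, where $\alpha>0$ and $\beta\in\mathbb R$. Then there are compact sets $M$ of measure arbitrarily close to $1$, and a function $0\le f\in\bigcap_{p<\infty}L^p(\mu)$, such that
$$\lim_{r\to0}A_r1_M(x)=0\quad\text{and}\quad\lim_{r\to0}A_rf(x)=\infty\qquad\text{for $\mu$-a.e. }x.$$

Theorem 3 applies, in the supremum norm, to Brownian motion, for which $\varphi(r)\sim\pi^2/(8r^2)$. It also applies to fractional Brownian motion and to Brownian sheets; see [LS] and [BNU] for their small ball rates.

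Two related questions are not settled here. One is whether (c) implies a.e. convergence outside Hilbert spaces. The other is convergence for bounded $f$ when $\varphi$ is not polynomially bounded.

### Method

The idea comes from the work of Dereich and Lifshits [DL] on quantization. They study the *random small ball function*
$$\ell_r(X)=-\log\mu(X+rB),\qquad X\sim\mu.$$
They control it through its regularity along $H$, and trap it asymptotically between $\varphi(r/\sqrt2)$ and $2\varphi(r/2)$.

This function also governs differentiation. Given $X$, sample $Y$ from $\mu$ conditioned on $X+rB$. The density of $Y$ with respect to $\mu$ is
$$\rho_r(y)=\int_{y+rB}e^{\ell_r(x)}\,d\mu(x).$$
By Fubini's theorem, $\int A_rf\,d\mu=\int f\rho_r\,d\mu$ for $f\geq0$, so $\|A_r\|_{L^1\to L^1}=\|\rho_r\|_\infty$.

We prove a version of the Dereich–Lifshits upper bound in which the contribution of a finite-dimensional section has been subtracted. This bounds $\rho_r$. Conversely, the law of $Y$ is almost singular to $\mu$ unless the mean Hessian of $\ell_r$ is close to a projection. Under polynomial growth, this can hold at all small radii only if (c) holds.

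## 2. Tools

Write $\gamma$ for the standard Gaussian measure on a Euclidean space, and also for its density. Write $\mathrm{KL}$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. We use Prékopa's theorem and the following known facts.

**(T1) Brunn.** Among parallel sections of a symmetric convex body, the central one has the largest volume. In particular, $\gamma(K)\le v(K)$.

**(T2) Brascamp–Lieb and Talagrand** (see [BL]). If a probability measure $\nu$ has a log-concave density with respect to $\gamma$, then $\operatorname{Var}_\nu f\le\int|\nabla f|^2d\nu$. Moreover, $W_2^2(\eta,\nu)\le2\,\mathrm{KL}(\eta|\nu)$ for every probability measure $\eta$.

**(T3) Gibbs.** $-\log\int e^{-U}d\nu=\min_\eta\{\int U\,d\eta+\mathrm{KL}(\eta|\nu)\}$.

**(T4) Li–Linde** ([LL]; see also [LS]). Let $l_m$ be the infimum of $(\mathbb E\|\sum_{j\ge m}\xi_jx_j\|^2)^{1/2}$ over all series $\sum_{j\ge1}\xi_jx_j$ with law $\mu$, where $x_j\in E$ and the $\xi_j$ are independent standard normals. If $\varphi(r)=O(r^{-a})$ with $a>0$, then $l_m=O(m^{-1/a}\log m)$.

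**(T5) Dereich–Lifshits** [DL, Theorem 2.1]. For $\mu$-a.e. $x$, $\limsup_{r\to0}\ell_r(x)/\varphi(r/2)\le2$.

In Sections 3 and 4, $K$ is a symmetric convex body in $\mathbb R^d$, and $B_2$ is the Euclidean unit ball.

## 3. Gaussian measure and the smallest section

Let $\Sigma(K)$ be the covariance matrix of $\gamma(\cdot\,|K)$. Its eigenvalues $c_i$ lie in $[0,1]$ by (T2). Set
$$\tau(K)=\sum_i\min(c_i,1-c_i),\qquad \delta(K)=\log\frac{v(K)}{\gamma(K)}\ge0.$$

The first lemma is a stability form of the (B)-theorem. Stability was first proved in [HLRV], and dimension-free stability is due to Putterman [Pu]. We include a proof of the form we need.

**Lemma 4.** Let $R$ be a symmetric matrix with $R^2=I$. Put $K_a=e^{-aR}K$ and $\Phi(a)=-\log\gamma(K_a)$. Then
$$\Phi'(a)=\operatorname{Tr}R(I-\Sigma(K_a)),\qquad \Phi''(a)\ge\tfrac14\tau(K_a).$$

*Proof.* It suffices to take $a=0$. Let $\nu=\gamma(\cdot\,|K)$, $\Sigma=\Sigma(K)$ and $f(z)=\langle Rz,z\rangle$. Changing variables and differentiating gives the formula for $\Phi'$, and
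$$\Phi''(0)=2\operatorname{Tr}\Sigma-\operatorname{Var}_\nu f.$$

By approximation, assume that $K$ is smooth. Let $\mathcal L=-\Delta+z\cdot\nabla$ with Neumann boundary conditions. The Bochner–Reilly formula (see [HLRV, §4]) gives
$$\int(\mathcal Lu)^2d\nu\ge\int\big(\|\nabla^2u\|_{HS}^2+|\nabla u|^2\big)d\nu. \tag{1}$$
Let $(\phi_j)$ be an orthonormal eigenbasis of the mean-zero functions, with eigenvalues $\lambda_j\ge1$. Put $a_j=\int z\phi_j\,d\nu$, so that $\Sigma=\sum_ja_ja_j^{\mathsf T}$.

Choose coordinates in which $R$ is diagonal, and solve $\mathcal Lu=f-\int f\,d\nu$. By (1), and by completing the square in the eigenbasis,
$$\begin{aligned}\operatorname{Var}_\nu f&=\int\big(2\langle\nabla f,\nabla u\rangle-(\mathcal Lu)^2\big)d\nu\\&\le\sum_i\int\big(4R_{ii}z_i\partial_iu-|\nabla\partial_iu|^2-(\partial_iu)^2\big)d\nu\le4\sum_j\frac{|a_j|^2}{1+\lambda_j}.\end{aligned}$$
Hence $\Phi''(0)\ge\sum_j|a_j|^2(1-1/\lambda_j)$.

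Next, $\int\nabla\phi_j\,d\nu=\lambda_ja_j$. The Poincaré inequality for the components of $\nabla\phi_j$, followed by (1), gives
$$\lambda_j-\lambda_j^2|a_j|^2\le\lambda_j^2-\lambda_j.$$
That is, $1-|a_j|^2\le2(1-1/\lambda_j)$. Since $\operatorname{Tr}\Sigma^2\ge\sum_j|a_j|^4$,
$$\tau(K)\le2\operatorname{Tr}(\Sigma-\Sigma^2)\le2\sum_j|a_j|^2(1-|a_j|^2)\le4\Phi''(0).\qquad\square$$

**Proposition 5.** $\delta(K)\le16\,\tau(K)$.

*Proof.* Let $F$ be the spectral subspace of $\Sigma(K)$ for eigenvalues at most $1/2$. Let $k=\dim F$, let $P$ be the orthogonal projection onto $F$, and take $R=2P-I$. Put $G(a)=ak+\log\gamma(K_a)$. Lemma 4 gives
$$G'(a)=\operatorname{Tr}P\Sigma(K_a)+\operatorname{Tr}(I-P)(I-\Sigma(K_a))\ge0,$$
together with $G'(0)=\tau(K)$ and $G''(a)\le-\tau(K_a)/4$. Thus $\int_0^8\tau(K_a)\,da\le4\tau(K)$, and some $a\in[0,8]$ satisfies $\tau(K_a)\le\tau(K)/2$.

For $a\geq0$, the map $e^{aR}$ multiplies volume in any subspace, of any dimension, by at most $e^{ak}$. So $v(K)\le e^{ak}v(K_a)$. Also $G(a)-G(0)\le a\tau(K)$. Therefore
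$$\delta(K)\le\delta(K_a)+a\tau(K).$$
Iterating, we obtain bodies $K^{(j)}\subset\mathbb R^d$ with
$$\tau(K^{(j)})\le2^{-j}\tau(K),\qquad \delta(K)\le16\tau(K)+\delta(K^{(j)}).$$
It remains to show that, in fixed dimension, $\delta(K)\to0$ as $\tau(K)\to0$.

If $K$ contains a unit vector $u$, then $(K+u)/2\subset K$. Since $\gamma((z+u)/2)\ge\gamma(z)/2$ for all $z$,
$$\int_K\langle y,u\rangle^2d\gamma(y)\ge2^{-d-3}\int_K(\langle z,u\rangle+1)^2d\gamma(z)\ge2^{-d-3}\gamma(K).$$
So $\tau(K)<2^{-d-3}$ implies $K\cap F\subset B_2$. Comparing support functions also gives $K\supset\Sigma(K)^{1/2}B_2\supset\frac12B_2\cap F^\perp$. By convexity, for $a>0$,
$$K\supset(1-e^{-a/2})(K\cap F)+\tfrac12e^{-a/2}(B_2\cap F^\perp).$$
Consequently, when $\tau(K)<2^{-d-3}$,
$$e^{G(a)}\ge(1-e^{-a/2})^d\exp(-e^{-2a}/2)\,\gamma(\tfrac12e^{a/2}B_2)\,v_F(K).$$
Thus $\delta(K)\le a\tau(K)+\varepsilon_d(a)$, where $\varepsilon_d(a)$ does not depend on $K$ and tends to $0$ as $a\to\infty$. $\square$

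## 4. Randomly centred bodies

Let $X\sim\gamma$. Given $X$, let $Y$ have law $\gamma(\cdot\,|X+K)$, and put $Z=Y-X$. The even function $\ell(x)=-\log\gamma(x+K)$ satisfies
$$\nabla\ell(x)=\mathbb E[Y|X=x],\qquad 0\le\nabla^2\ell(x)=I-\operatorname{Cov}(Y|X=x)\le I. \tag{2}$$
In particular, $0\le\ell(x-\nabla\ell(x))\le\ell(x)-|\nabla\ell(x)|^2/2$. This and Jensen's inequality give the following forms of [DL, Proposition 3.1 and Corollary 4.4]:
$$\sqrt\ell\ \text{ is }2^{-1/2}\text{-Lipschitz},\qquad \mathbb E\ell(X)\ge-\log\gamma(K/\sqrt2). \tag{3}$$

The density of $Y$ with respect to $\gamma$ is $\rho=1_K*(e^\ell\gamma)$. It is smooth, positive and even. It is log-concave by (2) and Prékopa's theorem. Define
$$T=\mathbb E\nabla^2\ell(X),\qquad S=\|T-T^2\|_{HS},\qquad \omega=\int\min(1,\rho)\,d\gamma.$$
Gaussian integration by parts gives $T=\mathbb E[\nabla\ell(X)X^{\mathsf T}]=\mathbb E[YX^{\mathsf T}]$. Let $\kappa$ be the number of eigenvalues of $T$ that are at least $1/2$.

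**Lemma 6.** $S^2\le72\log(1/\omega)$.

*Proof.* For a unit vector $u$, the function $g=\partial_u\ell$ is odd, and its first Hermite component has norm $|Tu|$. Its other components have degree at least $3$. By (2),
$$\mathbb Eg^2\le|Tu|^2+\tfrac13\big(\mathbb E|\nabla g|^2-|Tu|^2\big)\le\tfrac23|Tu|^2+\tfrac13\langle Tu,u\rangle.$$
Since $\mathbb E\langle Y,u\rangle^2=1-\langle Tu,u\rangle+\mathbb Eg^2$, we obtain $I-\operatorname{Cov}Y\ge\frac23(T-T^2)\geq0$.

Take any coupling of $Y$ with a standard Gaussian vector $G$. Then
$$I-\operatorname{Cov}Y=\mathbb E(G-Y)G^{\mathsf T}+\mathbb EY(G-Y)^{\mathsf T}.$$
Both vectors have covariance at most $I$, so each term has Hilbert–Schmidt norm at most $(\mathbb E|G-Y|^2)^{1/2}$. Hence $S\le3W_2(\gamma,\rho\gamma)$.

The probability measure $\omega^{-1}\min(1,\rho)\gamma$ has relative entropy at most $\log(1/\omega)$ with respect to both $\gamma$ and $\rho\gamma$. By (T2) and the triangle inequality, $W_2^2(\gamma,\rho\gamma)\le8\log(1/\omega)$. $\square$

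The next lemma is a functional form of the Dereich–Lifshits upper bound, with transport in place of isoperimetry.

**Lemma 7.** Let $X,G$ be independent standard Gaussian vectors. Let $U$ be even and convex, with values in $[0,\infty]$, and suppose $a=-\log\mathbb Ee^{-U(3G)}<\infty$. Then
$$\mathbb E_X\big[-\log\mathbb E_Ge^{-U(G-2X)}\big]\le5a.$$

*Proof.* Let $\nu=e^{a-U(3\,\cdot)}\gamma$. Then $\int U(3z)\,d\nu+\mathrm{KL}(\nu|\gamma)=a$. By (T2), couple $X$ with $W'\sim\nu$ so that $\mathbb E|X-W'|^2\le2a$. Let $W\sim\nu$ be independent of both.

Given $(X,W')$, use the law of $W+2(X-W')$ in (T3). Since $\nu$ is centred,
$$-\log\mathbb E_Ge^{-U(G-2X)}\le\mathbb E_WU(W-2W')+\mathrm{KL}(\nu|\gamma)+2|X-W'|^2.$$
Now use $U(W-2W')\le\frac13U(3W)+\frac23U(3W')$ and take expectations. $\square$

**Proposition 8.** Let $F$ be any subspace, let $k=\dim F$, and put
$$D=90\log\frac{v_F(K/3)}{\gamma(K/3)}.$$
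Then
$$\log\|\rho\|_\infty\le6D. \tag{4}$$
Moreover, for every $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that
$$k-8D\le\kappa\le k+\eta D+C_\eta S^2. \tag{5}$$

*Proof.* Let $P,Q$ be the orthogonal projections onto $F,F^\perp$. Let $\gamma_\perp$ be the standard Gaussian measure on $F^\perp$, and put $V=\operatorname{vol}_F(K\cap F)$. For $j=0,1$ define
$$h_j(x)=-\log\int_Ke^{-j|Pz|^2/2}\gamma(x+z)\,dz+\log v_F(K)-\tfrac12|Px|^2.$$
These functions are even, and $h_0\le h_1$. They are convex in $Qx$ by Prékopa's theorem. They are concave in $Px$, because in that variable $-h_j$ is a log-Laplace transform.

*Step 1: the renormalized upper bound.* We claim that
$$\mathbb Eh_j(PX+tQX)\le D\qquad(j=0,1;\ t=1,2). \tag{6}$$
By Jensen's inequality in $PX$, and because even convex functions increase along rays, the left side is at most $\mathbb Eh_1(2QX)$.

For $w\in F^\perp$ we have $e^{-h_1(w)}=\mathbb Ee^{-U(G-w)}$, where $G\sim\gamma_\perp$ and
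$$e^{-U(w)}=V^{-1}\int_F1_K(u+w)e^{-|u|^2}du.$$
The function $U$ is even and convex, and it is nonnegative by (T1). Also by (T1), the measure $d\zeta=V^{-1}1_K(u+3w)\,du\,d\gamma_\perp(w)$ has mass at most $1$. Hölder's inequality and a change of variables give
$$\mathbb Ee^{-U(3G)}=\int e^{-|u|^2}d\zeta\ge\Big(\int e^{-|u|^2/18}d\zeta\Big)^{18}=\Big(\frac{\gamma(K/3)}{v_F(K/3)}\Big)^{18}=e^{-D/5}.$$
Lemma 7 now proves (6).

*Step 2: entropy.* Write $x=u+w$ with $u\in F$ and $w\in F^\perp$. The law of $(X,Y)$ has density $e^{h_0(x)}$ with respect to
$$V^{-1}1_K(y-u-w)\,du\,d\gamma_\perp(w)\,d\gamma(y).$$
By (T1), the $(w,y)$-marginal of this reference measure is at most $\gamma_\perp\otimes\gamma$. Relative entropy decreases on passing to marginals, so
$$0\le\mathrm{KL}\big(\operatorname{law}(QX,Y)\,\big|\,\gamma_\perp\otimes\gamma\big)\le\mathbb Eh_0(X)\le D. \tag{7}$$

*Step 3: two trace bounds.* By convexity in $Qx$, (6) and (7),
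$$\operatorname{Tr}QT=\mathbb E\langle QX,\nabla h_0(X)\rangle\le\mathbb Eh_0(X+QX)-\mathbb Eh_0(X)\le D. \tag{8}$$
Let $\nu$ be the law of $Z$ given $X=x$, and let $\nu'$ be the probability measure proportional to $e^{-|Pz|^2/2}\nu$. By (T2) and the triangle inequality,
$$h_1(x)-h_0(x)=\mathrm{KL}(\nu'|\nu)+\tfrac12\int|Pz|^2d\nu'\ge\tfrac14\int|Pz|^2d\nu.$$
Averaging, and using (2), (6) and (7), we get
$$\operatorname{Tr}P(I-T)\le\mathbb E|PZ|^2\le4D. \tag{9}$$

*Step 4: proof of (4).* Since $\rho$ is even and log-concave,
$$\log\|\rho\|_\infty=\log\rho(0)\le\log\rho(y)-\langle\nabla\log\rho(y),y\rangle.$$
Integrating against $\rho\gamma$ and using (7) gives $\log\|\rho\|_\infty\le D+d-\mathbb E|Y|^2$. By (2), Bessel's inequality, (8) and (9),
$$d-\mathbb E|Y|^2=\operatorname{Tr}T-\mathbb E|\nabla\ell(X)|^2\le\operatorname{Tr}(T-T^2)\le\operatorname{Tr}P(I-T)+\operatorname{Tr}QT\le5D.$$

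*Step 5: proof of (5).* The spectral subspace of $T$ for eigenvalues below $1/2$ meets $F$ in dimension at least $k-\kappa$. So (9) gives $k-\kappa\le8D$.

Put $\varepsilon=e^{-1-2/\eta}$. Let $W$ be the intersection of $F^\perp$ with the spectral subspace for eigenvalues at least $1-\varepsilon$. At most $4S^2/\varepsilon^2$ eigenvalues lie in $[1/2,1-\varepsilon)$. Hence
$$\kappa\le k+\dim W+4S^2/\varepsilon^2.$$

We have $\operatorname{Cov}Z=\operatorname{Cov}Y+I-2T\le2(I-T)$. So $P_WZ/\sqrt2$ has covariance at most $\varepsilon I$, and differential entropy at most $\frac12\dim W\,\log(2\pi e\varepsilon)$. This vector is a function of $(QX,Y)$, and it would be standard Gaussian under $\gamma_\perp\otimes\gamma$. Thus (7) gives
$$D\ge\tfrac12\dim W\,(\log(1/\varepsilon)-1)=\dim W/\eta.\qquad\square$$

**Lemma 9.** Let $0<\theta<1$. Suppose that a subspace $W$ of dimension at most $m$ satisfies $\mathbb E\|X-P_WX\|_K\le\theta/4$. Then
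$$\log\frac{\gamma(K)}{\gamma(K/\sqrt2)}\le\kappa+2\sqrt m\,S-\theta\log\gamma(K/2)+\frac1\theta.$$

*Proof.* By (3), the left side is at most $\mathbb E\ell(X)-\ell(0)$. Put $X'=X-P_WX$. By convexity,
$$\mathbb E\ell(X)-\mathbb E\ell(X')\le\operatorname{Tr}P_WT\le\kappa+2\sqrt m\,S.$$
The last step holds because the part of $T$ with eigenvalues below $1/2$ has Hilbert–Schmidt norm at most $2S$.

Let $g$ be the Euclidean distance from $X'/\theta$ to $K/2$. It is a $\theta^{-1}$-Lipschitz function of $X$, and it vanishes with probability at least $1/2$. Hence $\mathbb Eg^2\le2\operatorname{Var}g\le2/\theta^2$.

The shift inequality $\gamma(h+K/2)\ge e^{-|h|^2/2}\gamma(K/2)$ gives
$$\ell(X'/\theta)\le-\log\gamma(K/2)+g^2/2.$$
Finally, convexity gives $\ell(X')\le\ell(0)+\theta\,\ell(X'/\theta)$. Take expectations and combine the estimates. $\square$

## 5. Passage to Banach spaces

Return to $\mu$. Put
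$$\psi(s)=\varphi(e^{-s}),\qquad\chi(s)=-\log v(e^{-s}B),\qquad\delta(s)=\psi(s)-\chi(s),$$
$$\omega(r)=\int\min(1,\rho_r)\,d\mu,\qquad L(r)=\log(1/\omega(r)).$$

**Proposition 10.** The functions $\psi,\chi$ are convex and nondecreasing, and $0\le\chi\le\psi$. Moreover:

**(I)** $\delta(s)\,ds\le64\,\psi''(ds)$ as measures.

**(II)** $\log\|\rho_{3e^{-s}}\|_\infty\le540\,\delta(s)$.

**(III)** For every $u\ge1$ and almost every $s$,
$$\chi'(s)-\chi'(s-u)\le1441\,\delta(s)+C_uL(3e^{-s}).$$

**(IV)** If $0<\theta<1$ and $l_m<\theta r/4$, then
$$\varphi(r/\sqrt2)-\varphi(r)\le2\theta\varphi(r/3)+C_\theta\big(1+L(r)+\sqrt{mL(r)}\big).$$

**(V)** $\varphi(r/\sqrt2)\le4\varphi(r)+2\log\|\rho_r\|_\infty$.

*Proof.* Choose nonzero $f_j\in E^*$ with $\|x\|=\sup_j|f_j(x)|$, and put $\|x\|_n=\max_{j\le n}|f_j(x)|$. Let $(g_i)$ be an $L^2(\mu)$-orthonormal basis of $\operatorname{span}(f_1,\dots,f_n)$. Define
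$$e_i=\int xg_i(x)\,d\mu,\qquad H_n=\operatorname{span}(e_i),\qquad\pi_nx=\sum_ig_i(x)e_i.$$
Then $\pi_n$ maps $\mu$ to the standard Gaussian measure on $H_n$. It restricts to the orthogonal projection of $H$ onto $H_n$, and $\|\pi_nx\|_n=\|x\|_n$. The set $K_n=\{x\in H_n:\|x\|_n\le1\}$ is a symmetric convex body in $H_n$. A subscript $n$ will denote quantities defined from $K_n$.

*Convergence.* The sets $\{\|\cdot\|_n\le r\}$ decrease to $rB$. So $\ell_{n,r}\circ\pi_n\uparrow\ell_r$ and $\psi_n\uparrow\psi$. The probability densities
$$1_{\{\|x-y\|_n\le r\}}\exp(\ell_{n,r}(\pi_nx))$$
on $(E^2,\mu\otimes\mu)$ converge pointwise to the density of $(X,Y)$. By Scheffé's lemma, $\rho_{n,r}\circ\pi_n\to\rho_r$ in $L^1$. Therefore $\omega_n(r)\to\omega(r)>0$ and $\|\rho_r\|_\infty\le\liminf_n\|\rho_{n,r}\|_\infty$.

Also $\chi_n\to\chi$. Indeed, $v(rB)\le v(rK_n)$ because $B\cap H_n\subset K_n$. Conversely, fix a finite-dimensional $F\subset H$. For large $n$, $\pi_n$ is injective on $F$, and it does not increase volume. Hence
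$$v(rK_n)\le v_F(\{\|\cdot\|_n\le r\})\longrightarrow v_F(rB).$$

Each $\psi_n$ is convex by Lemma 4 with $R=I$. Each $\chi_n$ is the maximum of the affine functions $s\dim F-\log v_F(K_n)$; the maximum is attained by compactness. Together with (T1), this proves the first assertion, and shows that the convergence of $\psi_n$ and $\chi_n$ is locally uniform.

*(I) and (II).* Proposition 5 and Lemma 4 give $\delta_n\le64\psi_n''$, which yields (I) in the limit. For (II), apply (4) to $3e^{-s}K_n$ with a minimizing subspace, and let $n\to\infty$.

*(III).* Let $F,F'$ attain $v(e^{-(s-u)}K_n)$ and $v(e^{-s}K_n)$. Their dimensions $k,k'$ are subgradients of $\chi_n$ at $s-u$ and $s$. Apply Proposition 8 to $3e^{-s}K_n$ with each subspace. The two values of $D$ satisfy
$$D_{F'}=90\delta_n(s),\qquad D_F=90\big(\psi_n(s)-\chi_n(s-u)-ku\big)\le90\big(\delta_n(s)+(k'-k)u\big).$$
By (5), $k'-8D_{F'}\le k+\eta D_F+C_\eta S^2$. Take $\eta=1/(180u)$, rearrange, and use Lemma 6. This gives
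$$k'-k\le1441\,\delta_n(s)+C_uL_n(3e^{-s}).$$
Subgradients of $\chi_n$ converge to $\chi'$ wherever it exists, so (III) follows.

*(IV).* Choose a series as in (T4) with $\mathbb E\|\sum_{j\ge m}\xi_jx_j\|\le\theta r/4$. Let $W=\operatorname{span}\{\pi_nx_j:j<m\}$. The covariance of $\sum_{j<m}\xi_j\pi_nx_j$ is at most $I$ and has range $W$, so it is at most $P_W$. The projected tail therefore has covariance at least $I-P_W$. By Jensen's inequality, $\mathbb E\|G-P_WG\|_n\le\theta r/4$ for a standard Gaussian vector $G$ in $H_n$.

Apply Lemma 9 to $rK_n$. Bound $\kappa$ by (5), with $F=\{0\}$ and $\eta=\theta/90$. Bound $S$ by Lemma 6, and let $n\to\infty$.

*(V).* By full support, there are $y_j\to0$ with $\rho_r(y_j)\le\|\rho_r\|_\infty$. Centred spheres are null, since $\psi$ is continuous. So Fatou's lemma gives $\int_{rB}e^{\ell_r}d\mu\le\|\rho_r\|_\infty$. For $\nu=\mu(\cdot\,|rB)$, Jensen's inequality yields
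$$\int\ell_r\,d\nu\le\varphi(r)+\log\|\rho_r\|_\infty.$$
The image of $\nu$ under $\pi_n$ has relative entropy at most $\varphi(r)$ with respect to $\gamma$. By (3), (T2) and $\ell_{n,r}\circ\pi_n\le\ell_r$,
$$\varphi_n(r/\sqrt2)^{1/2}\le\Big(\int\ell_r\,d\nu\Big)^{1/2}+\varphi(r)^{1/2}.$$
Square and let $n\to\infty$. $\square$

## 6. Proofs of the theorems

Since $\psi$ is convex, condition (c) is equivalent to
$$\sup_{s\in\mathbb R}\psi''([s,s+2])<\infty. \tag{10}$$
Put $\alpha=\limsup_{r\to0}\log\varphi(r)/\log(1/r)\in[0,\infty]$. We treat the cases $\alpha=0$ and $0<\alpha<\infty$ separately.

**Lemma 11.** If $\alpha=0$ and $\liminf_{r\to0}\omega(r)>0$, then (c) holds.

*Proof.* Fix $u=10^6$. There is a constant $A$ such that
$$\chi'(s)-\chi'(s-u)\le1441\,\delta(s)+A\qquad\text{for a.e. }s\in\mathbb R.$$
For large $s$ this follows from (III). For the remaining $s$, the left side is bounded.

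Fix $t$, and put $w(s)=e^{-|s-t|/u}$ and $J=\int w\,\psi''(ds)$. The functions $\psi,\chi$ and their derivatives are bounded at $-\infty$ and grow subexponentially at $+\infty$. Thus $J<\infty$, and integration by parts produces no boundary terms. Since $w''\le u^{-2}w$ as distributions and $\delta\ge0$,
$$J\le\int w\,\chi''(ds)+u^{-2}\int w\delta\,ds.$$
Since $\int_s^{s+u}w\ge uw(s)/e$, Fubini's theorem gives
$$\int w\,\chi''(ds)\le\frac eu\int w(s)\big(\chi'(s)-\chi'(s-u)\big)ds\le\frac{1441e}u\int w\delta\,ds+2eA.$$
By (I), $\int w\delta\,ds\le64J$. Our choice of $u$ now gives $J\le J/2+2eA$. This bound is uniform in $t$, so (10) holds. $\square$

Now suppose that $0<\alpha<\infty$. For $b\in(0,1)$, call a radius $r$ *$b$-regular* if
$$\varphi(r)\ge r^{-0.9\alpha}\quad\text{and}\quad\varphi(r/\sqrt2)-\varphi(r)\ge b\,\varphi(r/3).$$

**Lemma 12.** Let $0<\alpha<\infty$. For some $b$ there are arbitrarily small $b$-regular radii. For each fixed $b$, every sufficiently small $b$-regular radius satisfies
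$$\omega(r)\le\exp(-r^{-\alpha/2}).$$

*Proof.* For $t>0$, let $s=s(t)$ maximize
$$\psi(s)\exp\big(-0.9\alpha s-\alpha(s-t)_+\big)$$
over $s\ge0$. By the definition of $\alpha$, the maximum exists and tends to infinity with $t$. Hence $s(t)\to\infty$, and for large $t$,
$$\psi(s)\ge e^{0.9\alpha s},\qquad\psi(s-1)\le e^{-0.9\alpha}\psi(s),\qquad\psi(s+\log3)\le3^{1.9\alpha}\psi(s).$$
Convexity gives
$$\psi(s+\log\sqrt2)-\psi(s)\ge(\log\sqrt2)(1-e^{-0.9\alpha})\psi(s).$$
So $e^{-s}$ is $b$-regular, with $b$ depending only on $\alpha$.

For the second assertion, take $m=\lceil r^{-1.1\alpha}\rceil$. By (T4) with $a=1.05\alpha$, we have $l_m=o(r)$. For small $b$-regular $r$, (IV) with $\theta=b/4$ gives
$$\tfrac b2r^{-0.9\alpha}\le C_\theta\big(1+L(r)+\sqrt{mL(r)}\big).$$
It follows that $L(r)\ge c\,r^{-0.7\alpha}$, with $c>0$ independent of $r$. $\square$

Together, Lemmas 11 and 12 show that
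$$\alpha<\infty\ \text{ and }\ \liminf_{r\to0}\omega(r)>0\quad\Longrightarrow\quad\text{(c)}. \tag{11}$$

### Proof of Theorem 1

**(c) ⇒ (d).** Let $A$ be the supremum in (10). By (I), each interval $[s,s+1]$ contains a point $s_0$ with $\delta(s_0)\le64A$. Since $\delta\ge0$ and $\chi$ is convex,
$$\delta(s)\le\delta(s)+\delta(2s_0-s)\le2\delta(s_0)+\psi(s)+\psi(2s_0-s)-2\psi(s_0)\le129A.$$

**(d) ⇒ (b).** This is (II).

**(b) ⇒ (a), and convergence in $L^p$.** Jensen's inequality gives $\|A_rf\|_p^p\le\|\rho_r\|_\infty\|f\|_p^p$. Bounded Lipschitz functions are dense in $L^p$, and for them $A_rf\to f$ uniformly.

**(a) ⇒ (c).** We first show that $\limsup_{r\to0}\|\rho_r\|_\infty<\infty$. Otherwise there are $r_j\to0$ and $f_j\ge0$ with $\|f_j\|_1=1$ and $\|A_{r_j}f_j\|_1\ge3^j$. Then $f=\sum_j2^{-j}f_j$ contradicts (a).

So $\|\rho_r\|_\infty\le C$ for small $r$, and hence $\omega(r)\ge1/C$ for those $r$. Iterating (V) gives $\varphi(r)=O(r^{-4})$, so $\alpha<\infty$. Now (11) applies. $\square$

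### Proof of Theorem 2

By (11), there are $r_j\to0$ with $\sum_j\omega(r_j)<\infty$. Put $N_j=\{\rho_{r_j}>1\}$. Then
$$\mu(N_j)+\int A_{r_j}1_{E\setminus N_j}\,d\mu=\omega(r_j). \tag{12}$$
Summing over $j$ shows that $A_{r_j}1_{E\setminus N_j}\to0$ almost everywhere. The measure of $\bigcap_{j\ge j_0}(E\setminus N_j)$ tends to $1$ as $j_0\to\infty$. By inner regularity, we can take $M$ to be a compact subset of this intersection with measure as close to $1$ as we wish. $\square$

### Proof of Theorem 3

The hypothesis gives constants $u,C$ such that $\psi(s-u)\le\psi(s)/2$ and $\psi(s+\log3)\le C\psi(s)$ for large $s$. By convexity, all small radii are $b$-regular for one fixed $b$.

Take $r_j=j^{-1/(2\alpha)}$. Lemma 12 gives $\omega(r_j)\le\exp(-j^{1/4})$ for large $j$. Define $N_j$ and $M$ as above, and put $f=\sum_jj1_{N_j}$. By (12), $f\in L^p$ for every finite $p$, and almost everywhere
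$$A_{r_j}1_M\to0,\qquad A_{r_j}f\ge jA_{r_j}1_{N_j}\to\infty.$$

It remains to treat the intermediate radii. The function $r\mapsto\ell_r(x)$ is nonnegative and nonincreasing, and it is convex because $\mu$ is log-concave. By (T5), for almost every $x$,
$$0\le\ell_{r_{j+1}}(x)-\ell_{r_j}(x)\le\frac{2(r_j-r_{j+1})}{r_{j+1}}\,\ell_{r_{j+1}/2}(x)=O\big(j^{-1/2}\log^\beta j\big).$$
Thus $\mu(x+r_jB)\le2\mu(x+r_{j+1}B)$ for large $j$. For $r_{j+1}\le r\le r_j$, it follows that
$$A_r1_M(x)\le2A_{r_j}1_M(x),\qquad A_rf(x)\ge\tfrac12A_{r_{j+1}}f(x).\qquad\square$$

## 7. A positive example

Let $(e_i)_{i\geq1}$ be a normalized Schauder basis of a Banach space $E$. Let $\mu$ be the law of $\sum_i\sigma_i\xi_ie_i$, where $0<\sigma_{i+1}\le\sigma_i/(i+1)$. We check (d). It suffices to consider small $r$.

Choose $k$ with $\sigma_{k+1}<r/4\le\sigma_k$, and put $F_j=\operatorname{span}(e_1,\dots,e_j)$. By Markov's inequality, $\|\sum_{i\ge k+2}\sigma_i\xi_ie_i\|\le r/(k+2)$ with probability at least $1/2$. Since $(1-\frac1{k+2})^{k+1}\ge1/e$,
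$$\mu(rB)\ge(2e)^{-1}\gamma_{F_{k+1}}(rB\cap F_{k+1}).$$
The coordinate functionals of the basis are uniformly bounded. So for $\sum_i\sigma_iz_ie_i\in rB$, the sum $\sum_{i\le k}z_i^2$ is bounded independently of $r$. Hence $\mu(rB)\ge c\int_{-1}^1V(t)\,dt$, where $V(t)$ is $(2\pi)^{-k/2}$ times the volume of the slice $z_{k+1}=t$ of $rB\cap F_{k+1}$.

The function $V$ is even and log-concave. If $V(1)\ge V(0)/2$, the integral is at least $V(0)=v_{F_k}(rB)$. Otherwise $V(t+1)\le V(t)/2$ for $t\ge0$, and the integral is at least $\frac12\int_{\mathbb R}V\ge v_{F_{k+1}}(rB)$. This proves (d), so all the conclusions of Theorem 1 hold for $\mu$.
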